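\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vn}[1]{\left\|#1\right\|}

\title{Join the Shortest Queue with Many Servers. \\ A Short Proof of the Diffusion Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Eschenfeldt and Gamarnik that a system of $n$ queues under the Join the Shortest Queue (JSQ) policy converges, in the Halfin-Whitt regime, to a reflected Ornstein-Uhlenbeck process. The proof counts potential service completions at all $n$ servers, busy or not. Arrivals minus potential completions form a random walk which does not depend on the state of the system and which supplies the whole Brownian motion. All the remaining noise vanishes, by one stopping time and Doob's inequality. No truncated or comparison system, a priori bound, fluid limit, random time change or martingale central limit theorem is needed. The argument also allows general arrival processes, and for Poisson arrivals it gives a pathwise error of order $n^{-1/4}$.
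\end{abstract}

\section{Introduction.}
This paper concerns a system of $n$ exponential servers, each with its own queue, in which every arriving customer joins a queue of minimal length. In the Halfin-Whitt regime \cite{halfin-whitt} the total service capacity $n$ exceeds the arrival rate by about $\beta\sqrt{n}$. Separate queues allow a customer to wait at one server while another server is idle, and one would like to know how much this costs. Eschenfeldt and Gamarnik \cite{eg} gave the answer on finite time intervals. After scaling by $\sqrt n$, the number of idle servers and the number of servers with a waiting customer converge to a two-dimensional reflected Ornstein-Uhlenbeck process, and any longer queues present at time zero drain deterministically.

Our contribution is a simpler proof of this result, which is stated below as Theorem \ref{thm:main}. In the original argument, half of the variance of the limiting Brownian motion comes from a departure martingale whose rate depends on the state. To find the limit of that martingale one must already know something about the state. The authors therefore prove stochastic boundedness, deduce a fluid limit, and pass to the limit in a random time change. They do this for a truncated system, which brings in a second reflecting barrier that must then be sent to infinity.

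We avoid this chain of steps by letting each server's clock keep ringing while the server is idle. The rings of all $n$ clocks form a Poisson process of rate exactly $n$, so arrivals minus rings converge to Brownian motion whatever the queues do. What remains is to account for rings at the exceptional servers, those that do not hold exactly one customer. As long as there are $O(n^{3/4})$ such servers, these rings fluctuate by $O(n^{3/8})$, which is invisible on the scale $\sqrt n$. Up to the time when this condition fails, the scaled system is thus a Lipschitz function of a convergent input. This in turn shows that, with high probability, the condition does not fail.

We now turn to earlier work. Mukherjee, Borst, van Leeuwaarden and Whiting \cite{mblw} extend the limit to other policies by combining a coupling with derivations from \cite{eg}. Bhambay, B\"uke and Mukhopadhyay \cite{bbm} carry the truncation method over to pools of servers with different speeds. Bhamidi, Budhiraja and Dewaskar \cite{bbd} obtain the limit within a study of the supermarket model with a growing number of choices, by analyzing excursions above the reflecting barrier. The closest work is that of B\"uke, Mukhopadhyay and Tekin \cite{bmt}, who treat the much more general case of individual service rates and simplify \cite{eg} in two ways. They solve the limiting equations by a direct contraction in weighted norms. They also dispense with the truncation and the fluid limit: they derive stochastic boundedness from sample path comparisons with auxiliary queueing systems, and use it to prove convergence of the martingales. Our deterministic step is likewise a direct contraction, and we claim no novelty for it. The gain is in the probabilistic step, where stochastic boundedness is no longer proved beforehand and no state dependent martingale has a nonzero limit to be identified.

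The individual devices that we combine are classical. Building departures by thinning Poisson clocks is described by Pang, Talreja and Whitt \cite[\S 2.2]{ptw}, following Br\'emaud \cite{bremaud}. Keeping idle servers running is familiar from heavy traffic theory with a fixed number of servers, as in Iglehart and Whitt \cite{iw}. Stopping a process at the exit from a region, and then using the resulting approximation to rule out the exit, is standard for fluid limits; see Darling and Norris \cite{dn}. The exponentially weighted norm goes back to Bielecki \cite{bielecki}.

Section \ref{sec:model} sets up the model and states the theorem. Section \ref{sec:int} solves the limiting equations, Section \ref{sec:rep} puts the queueing system into the same form, and Section \ref{sec:conv} takes the limit. Section \ref{sec:rate}, which the main proof does not use, extracts a rate of convergence, and Section \ref{sec:open} lists some questions.

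We write $D^k$ for the space of right continuous functions with left limits from $[0,\infty)$ to $\R^k$, with the Skorokhod $J_1$ topology, and $D=D^1$. Its Borel $\sigma$-field is generated by the evaluation maps, and convergence in $D^k$ to a continuous limit is the same as uniform convergence on bounded intervals \cite[Chapter 3]{ek}. Weak convergence is written $\Rightarrow$. We put $|b|=\max_i|b_i|$ for $b\in\R^k$ and $\vn{x}_T=\sup_{t\le T}|x(t)|$ for a path $x$. The first two unit vectors of $\R^k$ are $e_1$ and $e_2$, and $a^+=\max(a,0)$.

\section{The model and the main result.}\label{sec:model}
In the $n$-th system customers arrive according to a Poisson process $A^n$ of rate $\lambda_n n$, where
\begin{equation}\label{eq:hw}
\beta_n:=\sqrt n\,(1-\lambda_n)\to\beta>0.
\end{equation}
Each of them joins a shortest queue, ties being broken uniformly at random. Server $j$ has a \emph{clock} $S_j$, a Poisson process of rate 1. When the clock rings, the customer in service at $j$ departs if there is one, and otherwise nothing happens. By the memoryless property this is the usual model with exponential service times of rate 1. The initial state, the arrivals, the clocks and the tie-breaking variables are independent. We discard the null event on which two of the Poisson processes jump together.

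Let $q_j(t)$ be the number of customers at server $j$, and let $Q_i^n(t)$ be the number of servers with $q_j(t)\ge i$. The scaled state is
\[
X_1^n(t)=\frac{Q_1^n(t)-n}{\sqrt n},\qquad X_i^n(t)=\frac{Q_i^n(t)}{\sqrt n},\quad i\ge2.
\]

We first describe the equations that define the limit. Fix $k\ge2$ and let $H$ be the linear map on $\R^k$ given by $(Hb)_i=b_{i+1}-b_i$, where $b_{k+1}=0$. Note that $|Hb|\le2|b|$.

\begin{theorem}\label{thm:map}
Let $y\in D^k$ with $y_1(0)\le0$. On each interval $[0,T]$ there is exactly one pair $(x,u)$ of right continuous functions with left limits such that
\begin{gather}
x(t)=y(t)+\int_0^tHx(s)\,ds+(e_2-e_1)u(t),\label{eq:sys}\\
x_1\le0,\qquad u(0)=0,\qquad u\text{ is nondecreasing},\qquad\int\1\{x_1(t)<0\}\,du(t)=0.\label{eq:side}
\end{gather}
These solutions therefore fit together into a unique solution on $[0,\infty)$, and we write $x=F(y)$. The map $F$ is measurable and satisfies
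\begin{equation}\label{eq:lip}
\vn{F(y)-F(y')}_T\le4e^{8T}\vn{y-y'}_T,\qquad T\ge0.
\end{equation}
A continuous input $y$ gives continuous $x$ and $u$.
\end{theorem}

The main result is Theorem 2 of \cite{eg}.

\begin{theorem}[Eschenfeldt and Gamarnik]\label{thm:main}
Suppose that for some $k$ we have $X_i^n(0)=0$ for all $i>k$ and
\begin{equation}\label{eq:init}
(X_1^n(0),\ldots,X_k^n(0))\Rightarrow(X_1(0),\ldots,X_k(0))\quad\text{in }\R^k.
\end{equation}
Increasing $k$ if necessary, take $k\ge2$. Then $X_i^n\Rightarrow X_i$ in $D$, jointly for $i\ge1$. Here $X_i=0$ for $i>k$, and $(X_1,\ldots,X_k,U)$ is the unique solution in $D^{k+1}$ of
\begin{align}
X_1(t)&=X_1(0)+\sqrt2\,W(t)-\beta t+\int_0^t(X_2(s)-X_1(s))\,ds-U(t),\label{eq:lim1}\\
X_2(t)&=X_2(0)+\int_0^t(X_3(s)-X_2(s))\,ds+U(t),\label{eq:lim2}\\
X_i(t)&=X_i(0)+\int_0^t(X_{i+1}(s)-X_i(s))\,ds,\qquad3\le i\le k,\label{eq:lim3}
\end{align}
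with $X_1\le0$, $X_i\ge0$ for $i\ge2$, $U$ nonnegative and nondecreasing, and $\int_0^\infty\1\{X_1(t)<0\}\,dU(t)=0$. The process $W$ is a standard Brownian motion independent of $X(0)$.
\end{theorem}

\begin{remark}
In \cite{eg} the hypothesis \eqref{eq:init} is written one coordinate at a time, but it has to be read jointly, as the continuous mapping step there requires. Indeed, let $\varepsilon$ be uniform on $\{0,1\}$, take $k=2$, and let the initial state tend to $(-\varepsilon,\varepsilon)$ along even $n$ and to $(-\varepsilon,1-\varepsilon)$ along odd $n$. Each coordinate converges in distribution, yet $X_1^n$ has two different subsequential limits: given $X_1(0)=-1$, the initial drift is $2-\beta$ in one and $1-\beta$ in the other.
\end{remark}

From now on $X^n$ and $X$ denote the vectors formed by the first $k$ coordinates.

\section{Integral representation.}\label{sec:int}
We use Skorokhod's lemma on one-dimensional reflection in the following form \cite[Theorem 6.1]{chen-yao}. If $f$ is right continuous with left limits on $[0,T]$ and $f(0)\le0$, then $u(t)=\sup_{s\le t}f(s)^+$ is the one and only nondecreasing right continuous function with $u(0)=0$, $f-u\le0$ and $\int\1\{f-u<0\}\,du=0$.

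\begin{proof}[Proof of Theorem \ref{thm:map}.]
For an $\R^k$-valued path $z$ put $\psi(z)(t)=\sup_{s\le t}z_1(s)^+$ and $\phi(z)=z+(e_2-e_1)\psi(z)$. Apply Skorokhod's lemma to the first coordinate of $z=y+\int_0^\cdot Hx(s)\,ds$. It shows that $(x,u)$ solves \eqref{eq:sys}-\eqref{eq:side} if and only if $u=\psi(z)$ and $x$ is a fixed point of
\[
G_y(x)=\phi\Big(y+\int_0^\cdot Hx(s)\,ds\Big).
\]
The right continuous paths with left limits on $[0,T]$ form a Banach space under the norm $\vn{x}_*=\sup_{t\le T}e^{-8t}|x(t)|$. We have
\[
|\phi(z)(t)-\phi(z')(t)|\le2\vn{z-z'}_t\le2e^{8t}\vn{z-z'}_*
\quad\text{and}\quad
\Big|\int_0^tHx(s)\,ds\Big|\le\frac{e^{8t}}4\vn{x}_*,
\]
and therefore
\[
\vn{G_y(x)-G_{y'}(x')}_*\le2\vn{y-y'}_*+\tfrac12\vn{x-x'}_*.
\]
With $y=y'$ this says that $G_y$ is a contraction, so it has exactly one fixed point. With $x=F(y)$ and $x'=F(y')$ it gives $\vn{x-x'}_*\le4\vn{y-y'}_*$, hence \eqref{eq:lip}. Finally, $F(y)$ is the uniform limit on $[0,T]$ of the iterates of $G_y$ started from $0$. These are measurable in $y$, and continuous in $t$ when $y$ is, so the same holds for $x$ and for $u=\psi(z)$.
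\end{proof}

\section{Stopping and martingale representation.}\label{sec:rep}
For $i\ge0$ let
\[
R_i(t)=\sum_{j=1}^n\int_0^t\1\{q_j(s-)\ge i\}\,dS_j(s)
\]
count the rings at servers holding at least $i$ customers. In particular $R_0$ counts all rings and is a Poisson process of rate $n$. The random walk that drives the system is
\[
B^n(t)=\frac{A^n(t)-R_0(t)}{\sqrt n}.
\]
To record how server $j$ differs from a server with exactly one customer, put $\xi_{1j}=\1\{q_j\ge1\}-1$ and $\xi_{ij}=\1\{q_j\ge i\}$ for $i\ge2$. Then for every $i\ge1$
\begin{equation}\label{eq:xi}
\sum_{j=1}^n\xi_{ij}=\sqrt n\,X_i^n\qquad\text{and}\qquad\sum_{j=1}^n\xi_{ij}^2=\sqrt n\,|X_i^n|.
\end{equation}
Define $M^n=(M_1^n,\ldots,M_k^n)$, a stopping time $\tau_n$, and an input $Y^n$ by
\begin{align}
M_i^n(t)&=\frac1{\sqrt n}\sum_{j=1}^n\int_0^t\xi_{ij}(s-)\,(dS_j(s)-ds),\notag\\
\tau_n&=\inf\{t\ge0:|X^n(t)|\ge n^{1/4}\},\notag\\
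Y^n(t)&=X^n(0)+B^n(t)e_1+HM^n(t\wedge\tau_n).\label{eq:input}
\end{align}

\begin{lemma}\label{lem:rep}
For $t\le\tau_n$ we have $X^n(t)=F(Y^n)(t)$, and $X_i^n(t)=0$ for all $i>k$.
\end{lemma}

\begin{proof}
Let $\sqrt n\,U^n(t)$ be the number of arrivals up to time $t$ that find no idle server. Just after such an arrival there is still no idle server, so $(X^n,U^n)$ satisfies \eqref{eq:side}.

A customer arriving at a time $s\le\tau_n$ sees $Q_2^n(s-)<n^{3/4}\le n$, and so joins a server holding at most one customer. A ring lowers $Q_i^n$ exactly when its server holds $i$ customers. Hence, on $[0,\tau_n]$,
\begin{align*}
Q_1^n&=Q_1^n(0)+(A^n-R_0)+R_2-(R_1-R_0)-\sqrt n\,U^n,\\
Q_2^n&=Q_2^n(0)+R_3-R_2+\sqrt n\,U^n,\\
Q_i^n&=Q_i^n(0)+R_{i+1}-R_i,\qquad i\ge3,
\end{align*}
where in the first line we have added and subtracted $R_0$. No queue grows beyond length $k$ on this interval, so there $Q_i^n=R_i=0$ for $i>k$. By the first identity in \eqref{eq:xi},
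\[
\frac1{\sqrt n}\,(R_1-R_0,\,R_2,\ldots,R_k)(t)=\int_0^tX^n(s)\,ds+M^n(t).
\]
After division by $\sqrt n$, the balance equations thus read
\[
X^n(t)=Y^n(t)+\int_0^tHX^n(s)\,ds+(e_2-e_1)U^n(t),\qquad t\le\tau_n.
\]
The uniqueness in Theorem \ref{thm:map}, applied path by path on $[0,t]$, gives $X^n(t)=F(Y^n)(t)$.
\end{proof}

\section{Martingale convergence.}\label{sec:conv}
We need two standard facts about Poisson processes. The first is the functional central limit theorem \cite[Theorem 4.2]{ptw}: if $N$ has rate 1, then $(N(mt)-mt)/\sqrt m$ converges weakly in $D$ to a standard Brownian motion as $m\to\infty$. The second concerns independent rate 1 Poisson processes $S_1,\ldots,S_n$ relative to some filtration, and bounded predictable processes $h_j$. The process $M=\sum_j\int_0^\cdot h_j(s)(dS_j(s)-ds)$ is then a square-integrable martingale, and Doob's inequality and the $L^2$ isometry \cite[Chapters II and III]{bremaud} give
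\begin{equation}\label{eq:doob}
\EE\vn{M}_T^2\le4\,\EE M(T)^2=4\,\EE\int_0^T\sum_jh_j(s)^2\,ds.
\end{equation}
We use the filtration in which the clocks are revealed as time passes, while the initial state, the arrivals and the tie-breaking variables are known at time zero.

\begin{lemma}\label{lem:input}
$Y^n\Rightarrow Y$ in $D^k$, where $Y(t)=X(0)+(\sqrt2\,W(t)-\beta t)e_1$.
\end{lemma}

\begin{proof}
In the decomposition
\[
B^n(t)=\frac{A^n(t)-\lambda_nnt}{\sqrt n}-\frac{R_0(t)-nt}{\sqrt n}-\beta_nt
\]
the two fractions converge to standard Brownian motions. They are independent of each other and of $X^n(0)$, so \eqref{eq:hw} and \eqref{eq:init} give $X^n(0)+B^ne_1\Rightarrow Y$. Next apply \eqref{eq:doob} with $h_j(s)=n^{-1/2}\xi_{ij}(s-)\1\{s\le\tau_n\}$. By the second identity in \eqref{eq:xi}, for $1\le i\le k$,
\begin{equation}\label{eq:small}
\EE\vn{M_i^n(\cdot\wedge\tau_n)}_T^2\le\frac4{\sqrt n}\,\EE\int_0^{T\wedge\tau_n}|X_i^n(s)|\,ds\le4Tn^{-1/4}.
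\end{equation}
So the last term of \eqref{eq:input} tends to zero in probability, uniformly on bounded intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
By \eqref{eq:lip} the measurable map $F$ is $J_1$-continuous at every continuous path. Lemma \ref{lem:input} and the continuous mapping theorem give $F(Y^n)\Rightarrow X:=F(Y)$. The limit is continuous, so $\vn{F(Y^n)}_T\Rightarrow\vn{X}_T<\infty$ for every $T$. If $\tau_n\le T$, then Lemma \ref{lem:rep} and right continuity give $|F(Y^n)(\tau_n)|=|X^n(\tau_n)|\ge n^{1/4}$. Hence
\[
\PP(\tau_n\le T)\le\PP\big(\vn{F(Y^n)}_T\ge n^{1/4}\big)\to0.
\]
By Lemma \ref{lem:rep} again, with probability tending to one we have $X^n=F(Y^n)$ and $X_i^n=0$ for all $i>k$ throughout $[0,T]$. As $T$ is arbitrary, $X^n\Rightarrow X$ in $D^k$ and $X_i^n\Rightarrow0$ for $i>k$.

Equations \eqref{eq:lim1}-\eqref{eq:lim3} are \eqref{eq:sys} with input $Y$, and \eqref{eq:lim1} forces $U(0)=0$. So Theorem \ref{thm:map} identifies $X$, together with its regulator $U$, as their unique solution. The inequalities $X_i\ge0$ for $i\ge2$ are inherited from $X_i^n$, because the nonnegative paths form a closed subset of $D$.
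\end{proof}

The proof is now complete. The next two remarks record hypotheses that it did not really use.

\begin{remark}[General arrivals]
The law of $A^n$ mattered only for the limit of $B^n$. Let $A^n$ be any counting process with unit jumps, independent of the other primitives, such that $(A^n(t)-nt)/\sqrt n$ converges weakly to a continuous process $\hat A(t)$. The same proof gives Theorem \ref{thm:main} with $\hat A-W$ in place of $\sqrt2\,W(t)-\beta t$, where $\hat A$, $W$ and $X(0)$ are independent.
\end{remark}

\begin{remark}[Unbounded initial queues]
One may take $k=\infty$ and assume only that $X^n(0)\Rightarrow X(0)$ in the product topology of $\R^\infty$. Replace $\R^k$ by the separable Banach space of sequences with $2^{-i}b_i\to0$, normed by $|b|=\sup_i2^{1-i}|b_i|$. Since $0\le X_i^n\le X_2^n$ for $i\ge2$, the initial states converge weakly in this space. Now $|Hb|\le3|b|$, so Theorem \ref{thm:map} and its proof hold with $12$ in place of $8$. Before $\tau_n$ every $|X_i^n|$ is less than $2n^{1/4}$. This gives Lemma \ref{lem:rep} for $n\ge16$, and it gives \eqref{eq:small} for all $i$ with final bound $8Tn^{-1/4}$. Summing these bounds with weights $4^{1-i}$ yields $\EE\vn{M^n(\cdot\wedge\tau_n)}_T^2\to0$, and the rest is unchanged.
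\end{remark}

\section{Rate of convergence.}\label{sec:rate}
Because the driving noise does not depend on the state, the argument is easily made quantitative. We write $Z_n=O_P(a_n)$ if the sequence $Z_n/a_n$ is tight. We use the Koml\'os-Major-Tusn\'ady approximation \cite[Chapter 7, Corollary 5.5]{ek}: a rate 1 Poisson process $N$ and a standard Brownian motion $V$ can be constructed together so that $\sup_{t\ge0}|N(t)-t-V(t)|/\log(2+t)<\infty$ almost surely.

\begin{theorem}\label{thm:rate}
Under the hypotheses of Theorem \ref{thm:main}, the $n$-th system can be coupled with a standard Brownian motion $W^n$, independent of $X^n(0)$, so that the solution $\tilde X^n$ of \eqref{eq:lim1}-\eqref{eq:lim3} with data $(X^n(0),W^n,\beta_n)$ satisfies
\[
\|X^n-\tilde X^n\|_T=O_P(n^{-1/4})\qquad\text{for every }T.
\]
\end{theorem}

\begin{proof}
Take independent pairs $(N,V)$ and $(N',V')$ as above, independent of the initial state. Set $A^n(t)=N(\lambda_nnt)$ and $R_0(t)=N'(nt)$, and obtain the clocks by assigning each ring independently to a uniformly chosen server. The process
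\[
W^n(t)=\frac{V(\lambda_nnt)-V'(nt)}{\sqrt{n(1+\lambda_n)}}
\]
is a standard Brownian motion. Since $\lambda_n=1-O(n^{-1/2})$, we have $B^n(t)=\sqrt2\,W^n(t)-\beta_nt+O_P(n^{-1/2}\log n)$ uniformly on $[0,T]$.

Now repeat \eqref{eq:small}, stopping when $|X^n|$ reaches a constant level $C$. By Markov's inequality,
\[
\PP\big(\vn{M^n}_T\ge Cn^{-1/4}\big)\le\PP\big(\vn{X^n}_T\ge C\big)+\frac{4kT}{C}.
\]
The sequence $\vn{X^n}_T$ is tight by Theorem \ref{thm:main}, so $\vn{M^n}_T=O_P(n^{-1/4})$. Thus $Y^n$ is within $O_P(n^{-1/4})$ of the input that produces $\tilde X^n$. The claim follows from \eqref{eq:lip}, Lemma \ref{lem:rep} and $\PP(\tau_n\le T)\to0$.
\end{proof}

The exponent cannot be improved in general. Start with $\lfloor\sqrt n\rfloor$ queues of length 3 and all others of length 1, and fix $T>0$. On the event $\{\tau_n>T\}$, $Q_3^n(T)$ is the number of these long queues whose clocks have not yet rung. That number is binomial with parameters $\lfloor\sqrt n\rfloor$ and $e^{-T}$, whereas $\tilde X_3^n(T)=e^{-T}X_3^n(0)$ under any coupling. So $n^{1/4}(X_3^n(T)-\tilde X_3^n(T))$ has a nondegenerate normal limit.

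\section{Open questions.}\label{sec:open}
Our estimates grow exponentially with the horizon and say nothing about the steady state. The interchange of limits asked for in \cite{eg} was proved by Braverman \cite{braverman} using Lyapunov functions built from a generator expansion. It would be interesting to find an equally short argument for that result, and to know how slowly the error in Theorem \ref{thm:rate} can be made to grow with $T$.

The clocks rely on exponential service times. For other service distributions the completion rate at a server depends on the age of its current service, and we do not know an equally simple way to separate the driving noise from the state.

\end{document}
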